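\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\renewcommand{\S}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[A short proof of the lower bound for the Green energy]{A short proof of the lower bound for the Green energy on $\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the lower bound of Beltr\'an and Lizarte for the Green energy on $\mathbb{S}^n$ using only integration by parts and the completion of a square. The same argument gives the bound on every compact Riemannian manifold of dimension at least three.
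\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the following question on the distribution of points in the unit sphere $\S^n$.

\begin{problem}
How small can the Green energy
$$
E_{\S^n}(p_1,\ldots,p_N)=\sum_{i\neq j}G(p_i,p_j)
$$
of $N$ distinct points $p_1,\ldots,p_N\in\S^n$ be?
\end{problem}

\noindent Here $G$ is the Green function of the Laplace--Beltrami operator, see Section \ref{sec:green}. For $n=2$ this is, after an affine change, the logarithmic energy of Smale's 7th problem \cite{Smale}. For $n\geq3$, writing $V_n=\vol(\S^n)$, Beltr\'an and Lizarte \cite[Theorem 4.2]{BL} proved that
\begin{equation}\label{eq:BL}
E_{\S^n}(p_1,\ldots,p_N)\geq-\frac{n^{1+2/n}}{(n^2-4)V_n^{1-2/n}V_{n-1}^{2/n}}N^{2-2/n}+o(N^{2-2/n}).
\end{equation}

Their method goes back to Lieb and Narnhofer \cite{LN}, see also \cite{SM} and \cite[Appendix B]{Lauritsen}. The simplest proof of \eqref{eq:BL} that we know of is due to Beltr\'an, de la Torre and Lizarte \cite{BTL}, and it also covers the projective spaces. Both proofs replace each point by a uniformly charged ball. They then need the conditional positive definiteness of $G$, the mean value of $G$ over a ball (with the pole outside and inside the ball), the self--energy of a ball, and an optimization in the radius.

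\medskip

The proof below has none of these steps. We write the energy as the integral of a function and bound that function pointwise, comparing the total potential with the \emph{maximum} of $N$ nonnegative functions, one for each point. Replacing points by balls amounts to using the \emph{sum} of such functions, and the mean value formulas serve to control the cross terms where balls overlap. A maximum has no cross terms. The complete proof is in Sections \ref{sec:green} and \ref{sec:main}.

Since the $N$ functions need not be symmetric or solve any equation, the argument also gives \eqref{eq:BL} on every compact manifold, see Appendix \ref{sec:manifold}. In that generality the order $N^{2-2/n}$ was obtained by Steinerberger \cite{Steinerberger}, but we have not found the explicit constant in the literature.

\medskip

Several of the ideas have precedents. Expressing Coulomb energies through the electric field, and subtracting a compactly supported potential at each charge, is standard, see \cite{RS}. The potential of the nearest charge appears in the electrostatic inequality of Lieb and Yau \cite{LY}, and Marzo \cite{Marzo} uses a function of the distance to the configuration as a test function on $\S^2$. Closest to our argument are the recent preprints \cite{OpenAI,MS} on crystallization in the plane, which bound Coulomb energies by duality, with trial potentials assembled over Voronoi cells. Those potentials are delicate, because they are designed to be sharp for the triangular lattice. Our observation is that a plain maximum already gives \eqref{eq:BL} in every dimension, with no information about the cells.

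\section{The Green function in $\mathbb{S}^n$}\label{sec:green}

Let $n\geq2$, let $d$ be the Riemannian distance and let $\Delta=-\operatorname{div}\nabla$. Integrals with no domain indicated are taken over the whole manifold. The Green function $G(p,\cdot)$ is the unique solution with mean zero of
$$
\Delta G(p,\cdot)=\delta_p-\frac1{V_n}.
$$
It is smooth away from $p$, and by uniqueness it has the form $G(p,q)=g(d(p,q))$. Denote by
$$
A(r)=V_{n-1}\sin^{n-1}r,\qquad m(r)=\frac1{V_n}\int_0^rA(s)\,ds
$$
the area of the boundary of the geodesic ball $B(p,r)$ and the fraction of the total volume that this ball occupies. The divergence theorem on the complement of $B(p,r)$ gives
\begin{equation}\label{eq:flux}
-A(r)g'(r)=1-m(r),\qquad 0<r<\pi.
\end{equation}
In particular, $g(r)\to+\infty$ and $g'(r)=O(r^{1-n})$ as $r\to0$.

From now on $p_1,\ldots,p_N$ are distinct points, $N\geq2$, and $G_i=G(p_i,\cdot)$. We need the following form of Green's identity.

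\begin{lemma}\label{lem:green}
Let $f$ be locally Lipschitz away from $p_1,\ldots,p_N$, with $|\nabla f|=O(d(p_k,\cdot)^{1-n})$ near each $p_k$. If $f$ is Lipschitz in a neighborhood of $p_i$, then $f$ and $\nabla f\cdot\nabla G_i$ are integrable and
$$
\int\nabla f\cdot\nabla G_i=f(p_i)-\frac1{V_n}\int f.
$$
\end{lemma}

\begin{proof}
Integrating along radii we get $f=o(d(p_k,\cdot)^{1-n})$ near each $p_k$. Also, near each $p_k$ one of the gradients $\nabla f$, $\nabla G_i$ is bounded and the other is $O(d(p_k,\cdot)^{1-n})$. This gives the integrability. For small $\varepsilon$, let $\Omega$ be the complement of the union of the balls $B(p_k,\varepsilon)$ and let $\nu$ be its outer normal. By the divergence theorem,
$$
\int_\Omega\nabla f\cdot\nabla G_i=\sum_{k=1}^N\int_{\partial B(p_k,\varepsilon)}f\,\partial_\nu G_i-\frac1{V_n}\int_\Omega f.
$$
Let $\varepsilon\to0$. The terms with $k\neq i$ are $o(\varepsilon^{1-n})\,O(\varepsilon^{n-1})$ and tend to $0$. By \eqref{eq:flux}, the term with $k=i$ equals $(1-m(\varepsilon))f(p_i)+O(\varepsilon)$ and tends to $f(p_i)$.
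\end{proof}

Taking $f=G_j$ with $j\neq i$ and adding over all such pairs, we obtain
\begin{equation}\label{eq:energy}
E_{\S^n}(p_1,\ldots,p_N)=\int\sum_{i\neq j}\nabla G_i\cdot\nabla G_j.
\end{equation}

\section{A lower bound for the Green energy on $\mathbb{S}^n$}\label{sec:main}

Let $h(r)=\max\{1-Nm(r),0\}$.

\begin{theorem}[Main result]\label{th:main}
For $n\geq2$ and any $N\geq2$ distinct points of $\S^n$,
\begin{equation}\label{eq:finite}
E_{\S^n}(p_1,\ldots,p_N)\geq-N\int_0^\pi\frac{(1-m(r))^2-h(r)^2}{A(r)}\,dr.
\end{equation}
If $n\geq3$, then \eqref{eq:BL} holds, with an error term that does not depend on the position of the points.
\end{theorem}

The proof has three steps.

\begin{enumerate}[(A)]
\item We complete a square.

\begin{prop}\label{prop:square}
For $1\leq i\leq N$, let $w_i\geq0$ be of class $C^1$ away from $p_i$, with $\nabla(G_i-w_i)$ bounded. Then
$$
E_{\S^n}(p_1,\ldots,p_N)\geq-\sum_{i=1}^N\left(\int|\nabla(G_i-w_i)|^2+\frac{2(N-1)}{V_n}\int w_i\right).
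$$
\end{prop}

\begin{proof}
Let $\phi=\max_iw_i$, which is locally Lipschitz away from the points. Almost everywhere $\nabla\phi$ is one of the vectors $\nabla w_i$, so $|\nabla\phi|^2\leq\sum_i|\nabla w_i|^2$. Expanding $|\sum_i\nabla G_i-\nabla\phi|^2\geq0$, we thus get
$$
\Big|\sum_i\nabla G_i\Big|^2\geq\sum_i\left(2\nabla G_i\cdot\nabla\phi-|\nabla w_i|^2\right).
$$
Subtract $\sum_i|\nabla G_i|^2$ from both sides:
\begin{equation}\label{eq:pointwise}
\sum_{i\neq j}\nabla G_i\cdot\nabla G_j\geq\sum_i\left(2\nabla G_i\cdot\nabla(\phi-w_i)-|\nabla(G_i-w_i)|^2\right).
\end{equation}
Since $G_i-w_i$ is bounded, $w_i$ tends to $+\infty$ at $p_i$, where the other $w_j$ are bounded. Hence $\phi-w_i$ vanishes near $p_i$. Lemma \ref{lem:green} and the inequality $\phi\leq\sum_jw_j$ give
$$
\int\nabla G_i\cdot\nabla(\phi-w_i)=-\frac1{V_n}\int(\phi-w_i)\geq-\frac1{V_n}\sum_{j\neq i}\int w_j.
$$
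Now integrate \eqref{eq:pointwise} and use \eqref{eq:energy}.
\end{proof}

\item We choose the functions. Let $a\in(0,\pi)$ be given by $m(a)=1/N$, so that $h=0$ on $[a,\pi]$, and take
$$
w_i(q)=\int_{d(p_i,q)}^\pi\frac{h(s)}{A(s)}\,ds.
$$
By \eqref{eq:flux}, at distance $r$ from $p_i$ we have $|\nabla(G_i-w_i)|=(1-m-h)/A$. This is $O(r)$ near $0$ and $O(\pi-r)$ near $\pi$, so Proposition \ref{prop:square} applies. Polar coordinates and Fubini's theorem give
$$
\int|\nabla(G_i-w_i)|^2=\int_0^\pi\frac{(1-m-h)^2}{A}\,dr,\qquad
\frac1{V_n}\int w_i=\int_0^\pi\frac{mh}{A}\,dr.
$$
Wherever $h\neq0$ we have $(N-1)m=1-m-h$. Therefore
$$
(1-m-h)^2+2(N-1)mh=(1-m)^2-h^2,
$$
and \eqref{eq:finite} follows.

\item Let $n\geq3$ and $N\to\infty$. As $r\to0$ we have $A(r)\sim V_{n-1}r^{n-1}$ and $V_nm(r)\sim V_{n-1}r^n/n$. Hence
$$
a^n\sim\frac{nV_n}{V_{n-1}N},\qquad Nm(as)=\frac{m(as)}{m(a)}\sim s^n\quad\text{uniformly for }s\in(0,1].
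$$
On $(0,a]$ the numerator in \eqref{eq:finite} is at most $1-h^2=2Nm-(Nm)^2$, and
$$
\int_0^a\frac{2Nm-(Nm)^2}{A}\,dr\sim\frac{a^{2-n}}{V_{n-1}}\int_0^1(2s-s^{n+1})\,ds=\frac{a^{2-n}}{V_{n-1}}\left(1-\frac1{n+2}\right).
$$
The function $(1-m)^2/A$ is bounded near $\pi$ and is asymptotic to $r^{1-n}/V_{n-1}$ at $0$, so the rest of the integral is
$$
\int_a^\pi\frac{(1-m)^2}{A}\,dr\sim\frac{a^{2-n}}{V_{n-1}}\cdot\frac1{n-2}.
$$
Since $1-\frac1{n+2}+\frac1{n-2}=\frac{n^2}{n^2-4}$, we conclude that
$$
E_{\S^n}(p_1,\ldots,p_N)\geq-(1+o(1))\,\frac{n^2N}{(n^2-4)V_{n-1}}\left(\frac{nV_n}{V_{n-1}N}\right)^{2/n-1}.
$$
This is \eqref{eq:BL}, and Theorem \ref{th:main} is proved.\qed
\end{enumerate}

The choice of $h$ requires no guess: at each $r$ it minimizes $(1-m-h)^2+2(N-1)mh$ over $h\geq0$. The resulting $w_i$ is the potential of a unit charge screened by a uniform ball of volume $V_n/N$. This is the ball of Lieb and Narnhofer, which explains why the constant is the same.

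\section{The logarithmic energy on $\mathbb{S}^2$}

For $n=2$, inequality \eqref{eq:finite} gives Lauritsen's bound \cite{Lauritsen}, reproved in \cite[Section 2]{BL}, with no error term. The linear coefficient in this bound is not optimal, see \cite{Marzo,OpenAI}.

\begin{corollary}
Let $\kappa=\frac12-\ln2$. For any $N\geq2$ distinct points of $\S^2$,
$$
\sum_{i\neq j}\ln\frac1{\|p_i-p_j\|}\geq\kappa N^2-\frac12N\ln N+\left(\ln2-\frac34\right)N.
$$
\end{corollary}

\begin{proof}
Use $m=\sin^2\frac r2=\|p-q\|^2/4$ as the variable, so that $dr/A=dm/(4\pi m(1-m))$. From \eqref{eq:flux} and the mean zero condition,
$$
G(p,q)=-\frac{1+\ln m}{4\pi}=\frac1{2\pi}\left(\ln\frac1{\|p-q\|}-\kappa\right).
$$
The sum in the statement thus equals $2\pi E_{\S^2}(p_1,\ldots,p_N)+\kappa N(N-1)$. Since $h^2/(1-m)\geq h^2$, inequality \eqref{eq:finite} gives
$$
E_{\S^2}(p_1,\ldots,p_N)\geq-\frac N{4\pi}\int_0^1\frac{1-m-h^2}{m}\,dm=-\frac N{4\pi}\left(\ln N+\frac12\right),
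$$
and the claim follows.
\end{proof}

\appendix

\section{The Green energy in a compact Riemannian manifold}\label{sec:manifold}

This appendix is not needed for Theorem \ref{th:main}. Let $\M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $n\geq3$ and volume $V$. Define $G$ and $E_\M$ as before, with $V$ in place of $V_n$. We use the following classical facts, see \cite[Theorem 4.13]{Aubin} and the parametrix construction in its proof. The function $G$ is symmetric and smooth off the diagonal, $|\nabla_qG(p,q)|=O(d(p,q)^{1-n})$, and
\begin{equation}\label{eq:singularity}
(n-2)V_{n-1}\,d(p,q)^{n-2}\,G(p,q)\to1\quad\text{uniformly as }d(p,q)\to0.
\end{equation}
In particular, $G\geq-C$ for some constant $C>0$.

By the divergence theorem, the flux of $-\nabla G_i$ out of a small ball $B(p_i,\varepsilon)$ is $1-\vol(B(p_i,\varepsilon))/V$. Using this in place of \eqref{eq:flux}, the proofs of Lemma \ref{lem:green}, identity \eqref{eq:energy} and Proposition \ref{prop:square} hold on $\M$ without change.

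\begin{theorem}
For any $N$ distinct points of $\M$,
$$
E_\M(p_1,\ldots,p_N)\geq-\frac{n^{1+2/n}}{(n^2-4)V^{1-2/n}V_{n-1}^{2/n}}N^{2-2/n}+o(N^{2-2/n}),
$$
with an error term that does not depend on the position of the points.
\end{theorem}

\noindent For the projective spaces this is \cite[Theorem 1.1]{BTL}.

\begin{proof}
Let
$$
\lambda=\frac n{n-2},\qquad T=\frac1{(n-2)V_{n-1}}\left(\frac{V_{n-1}N}{nV}\right)^{1-2/n}.
$$
By \eqref{eq:singularity}, as $N\to\infty$ and uniformly in $t\geq T$ and in $p_i$,
\begin{equation}\label{eq:levels}
\vol\{G_i>t\}=(1+o(1))\,\frac VN\left(\frac Tt\right)^\lambda.
\end{equation}
Let $F$ be the $C^1$ function with $F(t)=0$ for $t\leq T$ and $F'(t)=1-(T/t)^\lambda$ for $t\geq T$, and take $w_i=F(G_i)$. Near $p_i$ we have $1-F'(G_i)=O(d(p_i,\cdot)^n)$. Hence $\nabla(G_i-w_i)=(1-F'(G_i))\nabla G_i$ is bounded, and Proposition \ref{prop:square} applies.

Let $H(t)=\int_t^\infty(1-F'(s))^2\,ds$. The function $f=H(G_i)$, extended by $f(p_i)=0$, is Lipschitz, and $\nabla f\cdot\nabla G_i=-|\nabla(G_i-w_i)|^2$. As $H$ is decreasing, Lemma \ref{lem:green} gives
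$$
\int|\nabla(G_i-w_i)|^2=\frac1V\int H(G_i)\leq H(-C)=C+T+\frac T{2\lambda-1}.
$$
On the other hand, by \eqref{eq:levels},
$$
\frac NV\int w_i=\frac NV\int_T^\infty F'(t)\vol\{G_i>t\}\,dt=(1+o(1))\left(\frac T{\lambda-1}-\frac T{2\lambda-1}\right).
$$
Since $1+\frac2{\lambda-1}-\frac1{2\lambda-1}=\frac{n^2}{n+2}$ and $T\to\infty$, Proposition \ref{prop:square} yields
$$
E_\M(p_1,\ldots,p_N)\geq-(1+o(1))\frac{n^2}{n+2}NT,
$$
which is the stated bound.
\end{proof}

\end{document}
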